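\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Classification of Jet Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Billig's classification of the indecomposable weight
modules of finite rank with compatible actions of vector fields and functions on a torus.
The binomial theorem shows that the action is polynomial on the positive
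orthant, and one substitution in the commutator relation extends this to the
whole lattice.
\end{abstract}

\noindent{\small AMS subject classification: 17B66, 58A20.}

\section{Introduction}

Tensor fields on an $n$-dimensional torus, as well as their jets, can be
multiplied by functions and differentiated along vector fields. The two
operations are related by the Leibniz rule. Weight modules of finite rank with
such a pair of actions form a category $\J$. Its irreducible objects were found
by Eswara Rao \cite{R}, and its indecomposable objects by Billig \cite{B}.
These results were later used to classify the simple modules with
finite-dimensional weight spaces over the Lie algebra $W_n$ of vector fields on
the torus \cite{BF}.

For the circle, with coordinate $t=e^{2\pi ix}$, the classification reads as
follows.

\begin{theorem*}[Billig]
Indecomposable modules in $\J$ are parametrized by the pairs $(\lambda,U)$,
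where $\lambda\in\C/\Z$ and $(U,\rho)$ is a finite-dimensional indecomposable
representation of the Lie algebra $z\C[z]\frac{d}{dz}$. The module attached to
a pair is $\C[t,t^{-1}]\otimes U$, with
\[
\Big(t^{s+1}\frac{d}{dt}\Big)(t^m\otimes u)
=t^{m+s}\otimes\Big(m+\lambda+\sum_{b\ge1}\frac{s^b}{b!}\,
\rho\Big(z^b\frac{d}{dz}\Big)\Big)u .
\]
\end{theorem*}

We prove this theorem for all $n$. The difficulty is to show that the action
depends polynomially on $s\in\Z^n$. In \cite{B} this is done for $n=1$ by finite
differences, interpolation and rescaling, and then for general $n$ by induction
on the coordinates. For divergence zero vector fields, Billig and Talboom
\cite{BT} start from a quadrant, move it by automorphisms and match the
polynomials on the overlaps. Bouaziz and Rocha \cite{BR} prove, by a longer
argument, an analogue for every smooth affine variety.

The shortest earlier argument known to us, and the closest to ours, is that of
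Xue and L\"u \cite[Theorem 3.4 and Lemma 3.7]{XL}. They decompose a smash product
to reduce the problem to the Lie algebra $\LL$ of vector fields vanishing at
$t=(1,\dots,1)$. The Euler field at that point shows that fields with
\emph{polynomial} coefficients act trivially once they vanish there to high
order. To reach \emph{Laurent} coefficients, they study the ideal that these
fields generate in $\LL$. One specially chosen commutator identity produces
multiples of the Euler field in the ideal, and a second produces the remaining
directions.

We take from \cite{XL} the algebra $\LL$ and the use of its polynomial
subalgebra. The new point is that the passage to Laurent coefficients requires
no computation. We fix $s$, read the defining relation between the operators of
degrees $s$ and $m\gg0$ as a polynomial identity in $m$, and put $m=0$. This
substitution replaces the ideal computation of \cite{XL}, and likewise the
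rescaling and the induction of \cite{B}. No enveloping algebras are needed. The
other ingredients, namely relation \eqref{rel}, the eigenvalue count of
Lemma~\ref{euler} and the comparison of coefficients in Section~3, come from
\cite{B}. We prove them all, so the paper relies on no outside result.

Section 1 contains the definitions and the statements. Polynomiality is proved in
Section 2 and the classification in Section 3. In Section 4 we add a multi-loop
algebra.

\section{Category $\J$}

Put $t_j=e^{2\pi ix^j}$, so that the functions on the torus form the algebra
$A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. We use multi-index notation, with
$s,m,r\in\Z^n$ and $\alpha,\beta\in\Z_+^n$, where $\Z_+=\{0,1,2,\dots\}$. Let
$d_j=t_j\,\partial/\partial t_j$. The vector fields $d_j(s)=t^sd_j$ form a basis
of $W_n$, and
\begin{equation}\label{witt}
[d_j(s),d_k(m)]=m_j\,d_k(s+m)-s_k\,d_j(s+m).
\end{equation}

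\begin{definition}
The objects of $\J$ are the $W_n$-modules $J$ with an action of $A$ such that
\begin{itemize}
\item[(J1)] $d_1,\dots,d_n$ are diagonalizable on $J$;
\item[(J2)] $J$ is free of finite rank over $A$;
\item[(J3)] $X(fw)=X(f)w+f(Xw)$ for $X\in W_n$, $f\in A$, $w\in J$.
\end{itemize}
Morphisms and submodules respect both actions. For $\lambda\in\C^n$, let
$\J[\lambda]$ be the full subcategory of modules whose weights (the joint
eigenvalues of $d_1,\dots,d_n$) lie in $\lambda+\Z^n$.
\end{definition}

The weight spaces of $J\in\J$ satisfy $t^sJ_\mu=J_{\mu+s}$ by (J3), and
$d_j(s)J_\mu\subseteq J_{\mu+s}$ by \eqref{witt}. Hence $J$ is a direct sum of
submodules $\bigoplus_mJ_{\lambda+m}\cong A\otimes J_\lambda$, one for each coset
of weights. By (J2) there are finitely many summands, and
$\dim J_\lambda<\infty$. It is therefore enough to describe $\J[\lambda]$.

Write $J\in\J[\lambda]$ as $A\otimes U$ with $U=J_\lambda$. Let $D_j(s)\in\End U$
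be the restriction of $t^{-s}\circ d_j(s)-d_j$ to $U$. By (J3),
\begin{equation}\label{act}
d_j(s)(t^m\otimes u)=t^{m+s}\otimes\big(m_j+\lambda_j+D_j(s)\big)u,
\qquad D_j(0)=0 .
\end{equation}

\begin{theorem}\label{poly}
For every module in $\J[\lambda]$, the operators $D_j(s)$ are polynomials in
$s\in\Z^n$.
\end{theorem}

Let $W_n^+$ be the Lie algebra of polynomial vector fields in $z_1,\dots,z_n$ that
vanish at the origin. It has the basis $z^\alpha\partial_j$, $\alpha\ne0$, where
$\partial_j=\partial/\partial z_j$. The elements with $|\alpha|>1$ span an ideal
$W_n^{++}$. The quotient is $\gl_n(\C)$, with $z_p\partial_j$ corresponding to the
matrix unit $E_{pj}$.

\begin{theorem}\label{main}
\textup{(a)} Let $\lambda\in\C^n$, and let $(U,\rho)$ be a finite-dimensional
$W_n^+$-module. The sum in
\begin{equation}\label{formula}
d_j(s)(t^m\otimes u)=t^{m+s}\otimes\Big(m_j+\lambda_j+
\sum_{\alpha\ne0}\frac{s^\alpha}{\alpha!}\,\rho(z^\alpha\partial_j)\Big)u
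\end{equation}
is finite, and this formula makes $A\otimes U$ a module $J(\lambda,U)$ in
$\J[\lambda]$. The functor $U\mapsto J(\lambda,U)$ is an equivalence between the
category of finite-dimensional $W_n^+$-modules and $\J[\lambda]$.

\textup{(b)} Up to isomorphism, this construction is a bijection between the pairs
$(\lambda,U)$, with $\lambda\in\C^n/\Z^n$ and $U$ a finite-dimensional
indecomposable $W_n^+$-module, and the indecomposable modules in $\J$.

\textup{(c)} The irreducible modules in $\J$ correspond to the pairs in which $U$
is a finite-dimensional irreducible $\gl_n(\C)$-module. For these, the sum in
\eqref{formula} is $\sum_ps_p\,\rho(E_{pj})$.
\end{theorem}

\section{Polynomiality}

Let $\LL\subset W_n$ be the subalgebra of vector fields vanishing at
$t=(1,\dots,1)$. It has the basis $(t^s-1)d_j$, $s\ne0$.

\begin{lemma}\label{dict}
Let $U$ be a finite-dimensional space, and let $D_j(s)\in\End U$ be any operators
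with $D_j(0)=0$. Formula \eqref{act} defines a module in $\J[\lambda]$ if and
only if, for all $j,k,s,m$,
\begin{equation}\label{rel}
[D_j(s),D_k(m)]=m_j\big(D_k(s+m)-D_k(m)\big)-s_k\big(D_j(s+m)-D_j(s)\big).
\end{equation}
In that case $\sigma:(t^s-1)d_j\mapsto D_j(s)$ is a representation of $\LL$.
\end{lemma}

\begin{proof}
Conditions (J1)--(J3) are built into \eqref{act}, so only \eqref{witt} is in
question. Apply its two sides to $t^r\otimes u$, and put $\mu=\lambda+r$. The
resulting operators on $u$ are
\begin{gather*}
[D_j(s),D_k(m)]+m_j\big(\mu_k+D_k(m)\big)-s_k\big(\mu_j+D_j(s)\big),\\
m_j\big(\mu_k+D_k(s+m)\big)-s_k\big(\mu_j+D_j(s+m)\big).
\end{gather*}
Their equality is \eqref{rel}. The last claim holds because
\[
[(t^s-1)d_j,(t^m-1)d_k]=m_j(t^{s+m}-t^m)d_k-s_k(t^{s+m}-t^s)d_j . \qedhere
\]
\end{proof}

The next lemma is needed already for \eqref{formula} to make sense.

\begin{lemma}\label{euler}
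In a finite-dimensional representation $\rho$ of $W_n^+$, only finitely many of
the operators $\rho(z^\alpha\partial_j)$ are non-zero.
\end{lemma}

\begin{proof}
The Euler field $E=\sum_iz_i\partial_i$ satisfies
$[E,z^\alpha\partial_j]=(|\alpha|-1)z^\alpha\partial_j$, and $\ad\rho(E)$ has only
finitely many eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The substitution $z_i=t_i-1$ embeds $W_n^+$ in $\LL$ and takes
$z^\alpha(1+z_j)\partial_j$ to $(t-1)^\alpha d_j$. So, by Lemma~\ref{euler}, the
sum
\[
P_j(s)=\sum_{\alpha\ne0}\binom{s_1}{\alpha_1}\cdots\binom{s_n}{\alpha_n}\,
\sigma\big((t-1)^\alpha d_j\big)
\]
is finite and defines a polynomial in $s$. The binomial theorem gives
$D_j(s)=P_j(s)$ for $s\in\Z_+^n$. In particular, $P_j(0)=0$.

Now fix any non-zero $s\in\Z^n$, and choose $k$ with $s_k\ne0$. When all
coordinates of $m$ are large, both $m$ and $s+m$ lie in $\Z_+^n$, and \eqref{rel}
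becomes
\[
[D_j(s),P_k(m)]=m_j\big(P_k(s+m)-P_k(m)\big)-s_k\big(P_j(s+m)-D_j(s)\big).
\]
The two sides are polynomials in $m$ that agree on a translate of $\Z_+^n$, so
they agree for all $m$. At $m=0$ we get
\[
0=-s_k\big(P_j(s)-D_j(s)\big).
\]
Thus $D_j(s)=P_j(s)$.
\end{proof}

\begin{remark}
Relation \eqref{rel} itself is vacuous at $m=0$, since $D_j(s+m)$ then cancels
$D_j(s)$. The substitution gives information because only the first of these two
terms has been replaced by a value of $P_j$.
\end{remark}

\section{Structure of indecomposable modules}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Fix a finite-dimensional space $U$. The formula
\begin{equation}\label{taylor}
D_j(s)=\sum_{\alpha\ne0}\frac{s^\alpha}{\alpha!}\,\rho(z^\alpha\partial_j)
\end{equation}
is a bijection between the polynomial families $D_j(s)$ with $D_j(0)=0$ and the
linear maps $\rho:W_n^+\to\End U$ that kill all but finitely many basis elements.
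We claim that \eqref{rel} holds exactly when $\rho$ is a representation.

Extend $\rho$ term by term to formal vector fields vanishing at the origin. Then
$D_j(s)=\rho(\xi_j(s))$, where $\xi_j(s)=(e^{s\cdot z}-1)\partial_j$. The fields
$\xi_j(s)$ satisfy \eqref{rel}, because they are the fields $(t^s-1)d_j$ written
in the coordinates $t_i=e^{z_i}$. Hence the right side of \eqref{rel} is
$\rho([\xi_j(s),\xi_k(m)])$, and the difference of the two sides is the finite sum
\[
\sum_{\alpha,\beta\ne0}\frac{s^\alpha m^\beta}{\alpha!\,\beta!}
\Big([\rho(z^\alpha\partial_j),\rho(z^\beta\partial_k)]
-\rho\big([z^\alpha\partial_j,z^\beta\partial_k]\big)\Big).
\]
This vanishes for all $s,m$ if and only if every coefficient vanishes, which
proves the claim.

By the claim and Lemmas~\ref{dict} and~\ref{euler}, each finite-dimensional
$W_n^+$-module gives a module $J(\lambda,U)$ in $\J[\lambda]$. By the claim,
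Lemma~\ref{dict} and Theorem~\ref{poly}, each module in $\J[\lambda]$ is of this
form.

A morphism $J(\lambda,U)\to J(\lambda,U')$ is $A$-linear and preserves weights, so
it equals $1\otimes\varphi$ for a linear map $\varphi:U\to U'$. A map
$1\otimes\varphi$ commutes with $W_n$ if and only if $\varphi$ intertwines the
polynomials \eqref{taylor}, that is, their coefficients. This says that $\varphi$
is a $W_n^+$-homomorphism, and (a) follows.

(b) An indecomposable module lies in $\J[\lambda]$ for exactly one coset
$\lambda+\Z^n$. The choice of a representative does not affect $U$, since
multiplication by $t^r$ is an isomorphism $J(\lambda+r,U)\to J(\lambda,U)$. By
(a), the module $J(\lambda,U)$ determines $U$ up to isomorphism, and it is
indecomposable if and only if $U$ is.

(c) A submodule of $J(\lambda,U)$ is the sum of its weight spaces. The submodules
are therefore the spaces $A\otimes S$, where $S\subseteq U$ is stable under all
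$D_j(s)$, or equivalently under $W_n^+$. So $J(\lambda,U)$ is irreducible if and
only if $U$ is.

Let $U$ be irreducible, and take an eigenvector of $\rho(E)$ whose eigenvalue has
the largest real part. It is killed by $W_n^{++}$, because $z^\alpha\partial_j$
raises eigenvalues by $|\alpha|-1$. The vectors killed by an ideal form a
submodule, so $W_n^{++}$ kills $U$. Thus the finite-dimensional irreducible
$W_n^+$-modules are those of $W_n^+/W_n^{++}\cong\gl_n(\C)$.
\end{proof}

\section{The semidirect product with a multi-loop algebra}

For completeness we also derive the last result of \cite{B}, following the
argument given there. Let $\dot\g$ be a finite-dimensional Lie algebra, and put
\[
\g=W_n\ltimes(A\otimes\dot\g),\qquad
\g^+=W_n^+\ltimes(\C[z_1,\dots,z_n]\otimes\dot\g).
\]
Consider the $\g$-modules that satisfy (J1)--(J3) and on which $A\otimes\dot\g$
acts $A$-linearly.

\begin{theorem}
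Theorem \ref{main} holds for these modules, with $\g^+$ in place of $W_n^+$ and
$\gl_n(\C)\oplus\dot\g$ in place of $\gl_n(\C)$. The multi-loop algebra acts by
the finite sums
\[
(t^sg)(t^m\otimes u)=t^{m+s}\otimes\sum_{\beta\in\Z_+^n}
\frac{s^\beta}{\beta!}\,\rho(z^\beta g)u,\qquad g\in\dot\g .
\]
\end{theorem}

\begin{proof}
The element $t^sg$ acts $A$-linearly and shifts weights by $s$. So it acts on
$A\otimes U$ as $t^s\otimes g(s)$, where $g(s)\in\End U$ is linear in $g$. The
additional brackets of $\g$ are equivalent to the relations
\[
[g(s),h(m)]=[g,h](s+m),\qquad [D_j(s),g(m)]=m_j\big(g(s+m)-g(m)\big).
\]
Fix $m$ with $m_j=1$. The second relation and Theorem~\ref{poly} then show that
$g(s)$ is a polynomial. The formal series $\xi_j(s)$ and $e^{s\cdot z}g$ satisfy
the same two relations. Hence the comparison of coefficients in Section~3 applies,
with $g(s)=\rho(e^{s\cdot z}g)$. Finally, $[E,z^\beta g]=|\beta|z^\beta g$, so
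Lemma~\ref{euler} and the rest of Section~3 apply to $\g^+$. In part (c), the
role of $W_n^{++}$ is played by the sum of the positive eigenspaces of $\ad E$.
This is an ideal of $\g^+$ with quotient $\gl_n(\C)\oplus\dot\g$.
\end{proof}

\end{document}
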